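\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\DeclareMathOperator{\vol}{vol}

\title[Berezin-Li-Yau inequalities at the endpoint]{A reverse Yang inequality and Berezin-Li-Yau bounds for eigenvalue sums with Aharonov-Bohm fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the dimensions $2\le d\le 5$ we show that the Riesz mean of order one of the Dirichlet eigenvalues, divided by its semi-classical growth rate, never exceeds the corresponding quotient of order two at a fixed multiple of the energy. This reverse of Yang's inequality holds on every open set and for every Aharonov-Bohm potential, and for general magnetic fields if a Zeeman term is added. It carries the sharp Berezin bound, together with a correction of the order of the second Weyl term, from $\sigma\ge 3/2$ down to $\sigma=1$.
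\end{abstract}

\maketitle

\section{Introduction}

Consider an open set $\Om\subset\R^d$ of finite volume, the eigenvalues $\lambda_1\le\lambda_2\le\dots$ of the Dirichlet Laplacian on it, and their Riesz means
\[
S_\sigma(\La)=\sum_k(\La-\lambda_k)_+^\sigma,\qquad \sigma\ge0,\quad\La>0 .
\]
By Weyl's law \cite{Wy} the quotients
\begin{equation}\label{R}
R_\sigma(\La)=\frac{S_\sigma(\La)}{L^{cl}_{\sigma,d}\,\La^{\sigma+d/2}},
\qquad
L^{cl}_{\sigma,d}=\frac{\Gamma(\sigma+1)}{2^d\pi^{d/2}\,\Gamma(1+\sigma+d/2)},
\end{equation}
tend to $\vol(\Om)$ as $\La\to\infty$. Berezin \cite{Be} proved that the limit is an upper bound,
\begin{equation}\label{ber}
S_\sigma(\La)\le L^{cl}_{\sigma,d}\vol(\Om)\La^{\sigma+d/2},\qquad\La>0,
\end{equation}
provided $\sigma\ge1$. The case $\sigma=1$ implies the others \cite{AL}, and its Legendre transform is the inequality of Li and Yau \cite{LY} for $\lambda_1+\dots+\lambda_N$. For $\sigma=0$ the bound \eqref{ber} is P\'olya's conjecture. It is known, among other cases, for tiling domains \cite{Po} and for bounded simply connected planar domains \cite{TW}.

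For regular domains the asymptotics of $S_\sigma$ continue with the negative term $-\frac14L^{cl}_{\sigma,d-1}|\partial\Om|\La^{\sigma+(d-1)/2}$. One would like to see a term of this order in a bound valid for all $\La$. Melas \cite{Me} found a correction for $\sigma=1$, but it is of lower order. Weidl \cite{We} reached the correct order for $\sigma\ge3/2$ by means of the sharp Lieb-Thirring inequalities for operator valued potentials \cite{LW}. His bound, recalled in \eqref{weidl} below, also applies to many sets of infinite volume and to the magnetic operator $(i\nabla+A)^2$. He left two questions open. Does his bound extend in some form to $\sigma=1$? And does \eqref{ber}, possibly with a correction, hold in the presence of a magnetic potential when $1\le\sigma<3/2$?

On the first question, a correction of almost the right order was obtained for planar domains in \cite{KVW}, and one of the right order for convex domains in \cite{FL}. Further improvements are contained in \cite{GLW,FLP,JL}. On the second question, \eqref{ber} holds for constant fields if $\sigma\ge1$ \cite{ELV}, see also \cite{KW}, and it fails for them in the plane if $\sigma<1$ \cite{FLW}. These proofs, like Berezin's, use the explicit spectral resolution of an operator on the whole space. That tool is missing already for Aharonov-Bohm potentials, whose field vanishes in $\Om$ but which are not gradients. For a single flux in the plane, bounds with an excess factor were proved in \cite{FH}. The semi-classical constant is known for discs and annuli with the flux at the centre \cite{FLPS,Li}. For arbitrary $A$ and $\sigma=1$, the recent theorem of Read and Schulz \cite{RS}, combined with the lifting argument of \cite{LW}, gives the excess factor $2/\sqrt3$.

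Our approach compares Riesz means of different orders directly. Yang's inequality \cite{Ya}, in the form given by Harrell and Stubbe \cite{HS}, says that $R_2(\La)\le R_1(\La)$. It implies that $R_2$ is non-decreasing, and hence \eqref{ber} for $\sigma\ge2$; see \cite{HH,HS2}. In Theorem \ref{main} we prove an inequality in the opposite direction:
\begin{equation}\label{sandwich}
R_2(\La)\le R_1(\La)\le R_2(s\La),\qquad\La>0,\quad 2\le d\le5 .
\end{equation}
Here $s$ depends only on $d$, and $s=5$ will do for $d=2,3$. No geometric quantity enters \eqref{sandwich}, so every upper bound on $S_2$ becomes an upper bound on $S_1$ without loss in the leading constant. The resulting Theorem \ref{rem} is a bound for $\sigma=1$ which
\begin{itemize}
\item has the semi-classical constant and an explicit correction of the order of the second Weyl term,
\item involves only the volume of the sufficiently wide part of $\Om$, and so applies to sets of infinite volume,
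\item holds for all Aharonov-Bohm potentials, whatever the number, strength and shape of the flux lines,
\item holds for any magnetic field $B$, if the potential $|B|$ is added to the operator.
\end{itemize}
Thus for $2\le d\le 5$ we answer the first of Weidl's questions, and we answer the second for all potentials whose field vanishes in $\Om$. We do not settle the second question in full. For a general bounded field and no added potential we obtain \eqref{ber} only above an explicit energy, or at all energies if the field is weak (Corollary \ref{cor}). The dimensions $d\ge6$ are not covered.

The proof uses the two sum rules of \cite{HS} and a third relation, which comes from the classical Bochner-Weitzenb\"ock identity for vector fields. Trace identities have recently been applied to lower bounds on planar Dirichlet eigenvalues also in \cite{Sp}.

Section 2 contains an elementary lemma, the results and some comments. The results are proved in section 3.

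\section{Statement of the Result}

\subsection*{Notation}

From now on $\Om\subset\R^d$ is an arbitrary open set and $A\in C^1(\Om,\R^d)$. Nothing is assumed about the behaviour of $A$ near $\partial\Om$. We put
\[
\Pi_\alpha=i\partial_\alpha+A_\alpha,\qquad B_{\alpha\beta}=\partial_\alpha A_\beta-\partial_\beta A_\alpha ,
\]
and write $|B(x)|$ for the operator norm of the matrix $(B_{\alpha\beta}(x))$. For $d=2,3$ this is the usual field strength. Given a continuous function $V\ge0$ on $\Om$, let $H=(i\nabla+A)^2+V$ be the operator associated with the closure of the form
\[
h[u]=\sum_{\alpha=1}^d\|\Pi_\alpha u\|^2+\int_\Om V|u|^2dx,\qquad u\in C_0^\infty(\Om).
\]
The symbols $\lambda_k$ now stand for the min-max values of $H$, and $S_\sigma,R_\sigma\in[0,\infty]$ are formed with these. Our main hypothesis is
\begin{equation}\label{hyp}
V(x)\ge|B(x)|,\qquad x\in\Om .
\end{equation}
It holds with $V=0$ for the ordinary Dirichlet Laplacian. It also holds with $V=0$ for the Friedrichs extension of an Aharonov-Bohm operator, once the flux lines are removed from $\Om$.

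Fix a direction in $\R^d$. For $x\in\Om$ let $l(x)$ be the length of the longest open segment in that direction which contains $x$ and lies in $\Om$. As in \cite{We} we put
\[
\Om_\La=\{x\in\Om:\ l(x)>\pi\La^{-1/2}\},\qquad d_\La(\Om)=\int_{\Om_\La}\frac{dx}{l(x)} .
\]
The second quantity is the measure of the projection of $\Om_\La$ along the chosen direction, counted with multiplicity. Further, let
\[
\varepsilon_\mu=\min_{t\ge1}\Big(\int_0^t\big(1-\tau^2/t^2\big)^\mu d\tau-\sum_{k\ge1}\big(1-k^2/t^2\big)_+^\mu\Big)>0 .
\]
We shall need the case $\sigma=2$ of \cite[Theorem 2.1]{We}, in the magnetic version from section 3 of that paper. It states that for $V=0$, and hence for all $V\ge0$,
\begin{equation}\label{weidl}
S_2(\La)\le L^{cl}_{2,d}\vol(\Om_\La)\La^{2+\frac d2}-\varepsilon_{\frac{d+3}2}L^{cl}_{2,d-1}\,d_\La(\Om)\La^{2+\frac{d-1}2}
\end{equation}
whenever $\vol(\Om_\La)<\infty$.

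\subsection*{A basic estimate}

For $s>1$ let $\varphi(\zeta)=\frac{d+4}4\zeta^{d/2-1}$ on $(1/s,1)$ and $\varphi=0$ elsewhere, and put
\[
I(\eta,\xi)=\int_\eta^\xi(\zeta-\eta)(\xi-\zeta)\varphi(\zeta)\,d\zeta,\qquad 0\le\eta<\xi .
\]

\begin{lemma}\label{basic}
Let $2\le d\le5$. There exist $s=s_d>1$ and a function $\psi\ge0$ on $[0,\infty)$, vanishing outside $(1/s,1]$, such that
\begin{equation}\label{key}
I(\eta,\xi)\ge\tfrac12(\xi-1)_+(1-\eta)_++\tfrac12(\xi-\eta)^2\big(\psi(\xi)-\psi(\eta)\big)
\end{equation}
for all $0\le\eta<\xi$. One can take $s_2=s_3=5$.
\end{lemma}

\begin{proof}
Write $z=1/s$ and
\[
J(\eta)=\int_\eta^1\frac{\zeta-\eta}{1-\eta}\,\varphi(\zeta)\,d\zeta,\qquad 0\le\eta<1 .
\]
This function is non-increasing, and
\begin{equation}\label{J}
J(\eta)=\frac{d+4}{2(d+2)}\Big(1-\frac{\eta}{1-\eta}\int_\eta^1\zeta^{d/2-1}d\zeta\Big),\qquad z\le\eta<1 .
\end{equation}

\emph{Reduction.} It is enough to find a non-decreasing function $\psi$ on $[0,1]$, equal to zero on $[0,z]$, with the two properties
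\begin{align}
I(\eta,\xi)&\ge\tfrac12(\xi-\eta)^2\big(\psi(\xi)-\psi(\eta)\big),&& 0\le\eta<\xi\le1,\label{P1}\\
J(\eta)+2\psi(\eta)&\ge\tfrac12,&& z\le\eta<1 .\label{P2}
\end{align}
Indeed, extend $\psi$ by zero to $(1,\infty)$. Then \eqref{key} coincides with \eqref{P1} for $\xi\le1$, and it is trivial for $\eta\ge1$. For $\eta<1<\xi$ put $M=\xi-1$ and $N=1-\eta$, so that $I(\eta,\xi)=I(\eta,1)+MNJ(\eta)$. By \eqref{P1} and $\psi(1)\ge\psi(\eta)$,
\begin{align*}
I(\eta,\xi)+\tfrac12(M+N)^2\psi(\eta)
&\ge\tfrac12N^2\psi(1)+\tfrac12M^2\psi(\eta)+MN\big(J(\eta)+\psi(\eta)\big)\\
&\ge MN\big(J(\eta)+2\psi(\eta)\big).
\end{align*}
Since $J$ is non-increasing and $\psi(z)=0$, the bound \eqref{P2} persists for $\eta<z$. So the last line is at least $\frac12MN$, which is \eqref{key}.

\emph{The dimensions $d=2,3$.} Take $z=1/5$ and
\[
\psi(\zeta)=\frac1d\big(\zeta^{d/2}-z^{d/2}\big)-\frac{z^{d/2}}4\Big(1-\frac{z^2}{\zeta^2}\Big),\qquad z\le\zeta\le1 .
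\]
On $[z,1]$ we have $\psi'(\zeta)=\frac12\zeta^{d/2-1}-\frac12z^{d/2+2}\zeta^{-3}$. Hence $\psi(z)=\psi'(z)=0$, $\psi''\ge0$ and $3\psi'+\zeta\psi''=\varphi$. This means that the pair $(\psi,\varphi)$ on $[0,1]$ is the superposition, with the non-negative weight $\psi''(r)\,dr$, of the pairs
\[
\psi_r(\zeta)=(\zeta-r)_+,\qquad\varphi_r=3\cdot\mathbf 1_{(r,\infty)}+r\delta_r,\qquad z<r<1 .
\]
By linearity it suffices to check \eqref{P1} for these. Let $L=\xi-\eta$. Both sides equal $L^3/2$ if $r\le\eta$, and both vanish if $r\ge\xi$. If $\eta<r<\xi$, put $m=\xi-r$. Then $r\ge L-m$, and the left side is
\[
\tfrac32Lm^2-m^3+rm(L-m)\ge\tfrac32Lm^2-m^3+m(L-m)^2=mL^2-\tfrac12Lm^2\ge\tfrac12L^2m .
\]
This proves \eqref{P1}.

For \eqref{P2} we use that $2\psi(\eta)\ge\frac2d\eta^{d/2}-(\frac2d+\frac12)z^{d/2}$. If $d=2$, then $J(\eta)=\frac34(1-\eta)$ and
\[
J(\eta)+2\psi(\eta)\ge\tfrac34+\tfrac14\eta-\tfrac32z\ge\tfrac34-\tfrac54z=\tfrac12 .
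\]
If $d=3$, write $\eta=\rho^2$. From \eqref{J} and $1+\rho\ge2\sqrt\rho$ we get
\[
J(\eta)+\frac23\rho^3=\frac7{10}+\frac{\rho^3}5-\frac7{15}\,\frac{\rho^2}{1+\rho}
\ge\frac7{10}+\frac{\rho^3}5-\frac7{30}\rho^{3/2}\ge\frac7{10}-\frac{49}{720}>0.63 .
\]
As $\frac76\,5^{-3/2}<0.11$, this gives \eqref{P2}.

\emph{The dimensions $d=4,5$.} Let $m>d/2-1$ and $\gamma=\frac{d+4}{4(m+2)(m+3)}$. Define $g=0$ on $[0,z]$ and
\[
g(\zeta)=\gamma\big(\zeta^m-z^m-mz^{m-1}(\zeta-z)\big),\qquad z\le\zeta\le1,
\]
and put $\psi(\zeta)=2\zeta g(\zeta)$. Since $m>1$, the function $g$ is convex, non-decreasing and of class $C^1$. On $(z,1)$ it satisfies
\[
\zeta^{-1}(\zeta^3g)''=\zeta^2g''+6\zeta g'+6g\le\gamma(m+2)(m+3)\zeta^m\le\varphi(\zeta).
\]
Two integrations by parts, followed by the convexity of $g$, give
\begin{align*}
I(\eta,\xi)&\ge(\xi-\eta)\big(\xi^2g(\xi)+\eta^2g(\eta)\big)-2\xi\eta\int_\eta^\xi g\,d\zeta\\
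&\ge(\xi-\eta)\big(\xi^2g(\xi)+\eta^2g(\eta)-\xi\eta\,g(\xi)-\xi\eta\,g(\eta)\big).
\end{align*}
The last expression equals $(\xi-\eta)^2(\xi g(\xi)-\eta g(\eta))$, so \eqref{P1} holds.

If first $z\to0$ and then $m\to d/2-1$, the function $\psi$ converges uniformly to $\frac2{d+2}\zeta^{d/2}$. Since $\zeta^{d/2-1}$ is convex, \eqref{J} implies
\[
J(\eta)+\frac4{d+2}\,\eta^{d/2}\ge\frac12+\frac{4-(d+4)\eta+(12-d)\eta^{d/2}}{4(d+2)},\qquad z\le\eta<1 .
\]
The numerator is bounded below by a positive constant on $[0,1]$, because $8\eta-8\eta^2\le2$ and $9\eta-7\eta^{5/2}\le\frac{27}5(18/35)^{2/3}<3.6$. Hence \eqref{P2} holds for suitable $m$ and $z$.
\end{proof}

\subsection*{Main Result}

In what follows $s=s_d$ is the number from Lemma \ref{basic}.

\begin{theorem}\label{main}
Let $2\le d\le5$, let $\Om\subset\R^d$ be open and assume \eqref{hyp}. Then
\begin{equation}\label{mainineq}
R_2(\La)\le R_1(\La)\le R_2(s\La)\qquad\text{for all }\La>0 .
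\end{equation}
\end{theorem}

The first inequality is that of \cite{Ya,HS}; the new part is the second.

\begin{theorem}\label{rem}
Under the same assumptions, for every $\La>0$ with $\vol(\Om_{s\La})<\infty$,
\begin{equation}\label{mainres}
\sum_k(\La-\lambda_k)_+\le L^{cl}_{1,d}\vol(\Om_{s\La})\La^{1+\frac d2}-\nu_d\,\frac{L^{cl}_{1,d-1}}4\,d_{s\La}(\Om)\La^{\frac{d+1}2},
\end{equation}
where
\[
\nu_d=\frac{4(d+4)}{(d+3)\sqrt{s}}\;\varepsilon_{\frac{d+3}2}>0 .
\]
In particular, the Berezin bound \eqref{ber} holds for $H$ for all $\sigma\ge1$.
\end{theorem}

The correction term can be spent on removing the potential. Put
\[
\kappa_d=\frac{\nu_d}{2(d+2)}\,\frac{L^{cl}_{1,d-1}}{L^{cl}_{1,d}},\qquad
\mu_N=\Big(\frac N{L^{cl}_{0,d}\vol(\Om)}\Big)^{2/d}.
\]

\begin{corollary}\label{cor}
Let $2\le d\le5$ and $V=0$. Suppose that $\vol(\Om)$, $w=\sup_\Om l$ and $b=\sup_\Om|B|$ are finite. Then for all $\La>0$ and $N\ge1$
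\begin{align}
\sum_k(\La-\lambda_k)_+&\le L^{cl}_{1,d}\vol(\Om)\Big(\La+b-\frac{\kappa_d}w\sqrt{\La+b}\Big)_+^{1+\frac d2},\label{cor1}\\
\frac1N\sum_{k=1}^N\lambda_k&\ge\frac d{d+2}\,\mu_N+\frac{\kappa_d}w\sqrt{\mu_N}-b .\label{cor2}
\end{align}
Consequently \eqref{ber} with $\sigma=1$ holds for $(i\nabla+A)^2$ whenever $\La\ge(wb/\kappa_d)^2$. It holds for all $\La>0$ if $w^2b\le\pi\kappa_d$.
\end{corollary}

\subsection*{Comments}

\begin{remark}
The bound \eqref{mainres} has the form of Weidl's inequality with $\sigma=1$, except that the segments which make up $\Om_{s\La}$ may be shorter than those in $\Om_\La$ by the factor $\sqrt s$. In \eqref{cor2} the middle term contributes the order $N^{1+1/d}$ to the eigenvalue sum. This is the order of the second Weyl term, whereas the correction in \cite{Me} is of order $N$.
\end{remark}

\begin{remark}
The two-term asymptotics for flat boxes show, as in \cite{We}, that $\nu_d$ cannot be replaced by a number larger than $2$. A numerical evaluation of $\varepsilon_{5/2}$ and $\varepsilon_3$, which is not used elsewhere, gives $\nu_2\approx1.0$ and $\nu_3\approx0.95$.
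\end{remark}

\begin{remark}
The two inequalities in \eqref{mainineq} together give $R_1(\La)\le R_1(s\La)$. This is a substitute, for $\sigma=1$, for the monotonicity of $R_\sigma$ with $\sigma\ge2$.
\end{remark}

\subsection*{The condition on the field}

Hypothesis \eqref{hyp} cannot simply be dropped from Theorem \ref{main}. Take $d=2$, $V=0$ and a constant field $B>0$, and let $\Om$ run through expanding squares. By \cite{FLW},
\[
\frac{R_\sigma(\La)}{\vol(\Om)}\longrightarrow\frac{(\sigma+1)\,2B}{\La^{\sigma+1}}\sum_{k\ge0}\big(\La-(2k+1)B\big)_+^\sigma .
\]
For $\sigma=1$ and $\La=2B$ the limit equals one. For $\sigma=2$ it is less than one at every $\La$, by the convexity of $(\La-t)_+^2$ and its strict convexity for $t<\La$. So for every $s$ the second inequality in \eqref{mainineq} fails on large squares. This example does not contradict \eqref{ber}.

\section{The proof of the main result}

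We first derive three relations between the matrix elements of $x$ and $\Pi$. We then combine them with suitable weights, so that each pair of eigenvalues contributes with the sign provided by Lemma \ref{basic}.

Two reductions come first. Exhaust $\Om$ by an increasing sequence of bounded open sets whose closures lie in $\Om$. The min-max values of these sets decrease to those of $\Om$, so all terms of \eqref{mainineq} converge monotonically. We may therefore assume that $\Om$ is bounded and that $A$, $B$ and $V$ are bounded. Then the form domain is $H^1_0(\Om)$, the spectrum is discrete, and $\lambda_1>0$ by the diamagnetic inequality. Moreover, \eqref{hyp} is invariant under dilations, so we may take $\La=1$.

\subsection*{Step 1: Three sum rules}

Let $(u_j)$ be an orthonormal basis of eigenfunctions of $H$, and set
\[
w_{jk}=\sum_\alpha|(x_\alpha u_j,u_k)|^2,\qquad
p_{jk}=\sum_\alpha|(\Pi_\alpha u_j,u_k)|^2,\qquad
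V_j=\int_\Om V|u_j|^2dx .
\]
Both $w_{jk}$ and $p_{jk}$ are symmetric in $j,k$. The function $x_\alpha u_j$ lies in the domain of $H$, and
\[
(H-\lambda_j)\,x_\alpha u_j=2i\,\Pi_\alpha u_j .
\]
Taking the scalar product with $u_k$ we find
\begin{equation}\label{pw}
p_{jk}=\tfrac14(\lambda_k-\lambda_j)^2w_{jk}.
\end{equation}
The scalar product with $x_\alpha u_j$ is real, and it equals $-\int x_\alpha\partial_\alpha|u_j|^2dx=1$. Together with Parseval's identity this gives the sum rules of \cite{HS},
\begin{equation}\label{sr}
\sum_k(\lambda_k-\lambda_j)w_{jk}=d,\qquad\sum_kp_{jk}=\lambda_j-V_j .
\end{equation}

The third relation is the only place where \eqref{hyp} is used. For $v\in C_0^\infty(\Om,\C^d)$ the commutation relation $[\Pi_\alpha,\Pi_\beta]=iB_{\alpha\beta}$ yields
\[
\Big\|\sum_\alpha\Pi_\alpha v_\alpha\Big\|^2
=\sum_{\alpha,\beta}(\Pi_\alpha v_\beta,\Pi_\beta v_\alpha)+i\sum_{\alpha,\beta}(B_{\alpha\beta}v_\beta,v_\alpha).
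\]
The first sum is at most $\sum_{\alpha,\beta}\|\Pi_\alpha v_\beta\|^2$ in modulus, and the second is at most $\int|B||v|^2dx$. By \eqref{hyp} and density,
\begin{equation}\label{boch}
\Big\|\sum_\alpha\Pi_\alpha v_\alpha\Big\|^2\le\sum_\alpha h[v_\alpha],\qquad v\in H^1_0(\Om,\C^d).
\end{equation}
Choose $v_\alpha=H^{-1}\Pi_\alpha u_j$ and let $Q=\sum_kp_{jk}/\lambda_k$. Then
\[
Q=\sum_\alpha h[v_\alpha]=\sum_\alpha(\Pi_\alpha u_j,v_\alpha)=\Big(u_j,\sum_\alpha\Pi_\alpha v_\alpha\Big)\le Q^{1/2},
\]
so that $Q\le1$. In view of the second identity in \eqref{sr} we can write this as
\begin{equation}\label{third}
\sum_kp_{jk}\Big(\frac1{\lambda_j}-\frac1{\lambda_k}\Big)+\frac{V_j}{\lambda_j}\ge0 .
\end{equation}

\subsection*{Step 2: Symmetrisation}

Let $a\in C^1(0,\infty)$ and $c\ge0$ be two functions which vanish for large arguments, and put
\[
f(\lambda)=d\,a(\lambda)+2\lambda a'(\lambda).
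\]
By \eqref{sr},
\[
f(\lambda_j)=\sum_k\Big((\lambda_k-\lambda_j)w_{jk}\,a(\lambda_j)+2p_{jk}\,a'(\lambda_j)\Big)+2V_j\,a'(\lambda_j).
\]
We add $c(\lambda_j)$ times the non-negative quantity \eqref{third} and sum over $j$. Only finitely many $j$ contribute, and for each of them the series in $k$ converge absolutely. So the double sum may be symmetrised in $j$ and $k$. By \eqref{pw} the pairs with $\lambda_j=\lambda_k$ drop out, and we arrive at
\begin{equation}\label{master}
\sum_jf(\lambda_j)\le-\sum_{\lambda_j\ne\lambda_k}p_{jk}\,K(\lambda_j,\lambda_k)-2\sum_jV_j\Big(-a'(\lambda_j)-\frac{c(\lambda_j)}{2\lambda_j}\Big),
\end{equation}
with the symmetric kernel
\[
K(x,y)=2\,\frac{a(y)-a(x)}{y-x}-a'(x)-a'(y)-\frac12\big(c(x)-c(y)\big)\Big(\frac1x-\frac1y\Big).
\]
As $y\to\infty$ the kernel tends to $-a'(x)-c(x)/(2x)$, which is the coefficient in the last sum of \eqref{master}. Hence
\begin{equation}\label{crit}
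K(x,y)\ge0\ \text{ for all }0<x<y\qquad\Longrightarrow\qquad\sum_jf(\lambda_j)\le0 .
\end{equation}
If $a''$ is of locally bounded variation, the error formula of the trapezoidal rule gives
\begin{equation}\label{trap}
2\,\frac{a(y)-a(x)}{y-x}-a'(x)-a'(y)=-\frac1{y-x}\int_x^y(y-t)(t-x)\,da''(t).
\end{equation}

We note that
\begin{equation}\label{Lratio}
L^{cl}_{1,d}/L^{cl}_{2,d}=(d+4)/4 .
\end{equation}
For $a(\lambda)=\frac12(1-\lambda)_+^2$ and $c=0$ the function $a'$ is concave, so $K\ge0$. Here $f(\lambda)=\frac{d+4}2(1-\lambda)_+^2-2(1-\lambda)_+$, and \eqref{crit} is the known inequality $R_2(1)\le R_1(1)$.

\subsection*{Step 3: The choice of the weights}

Let $s$ and $\psi$ be as in Lemma \ref{basic}, and put $c(\lambda)=\psi(1/\lambda)$. Define $a\in C^1(0,\infty)$ by $a=0$ on $[s,\infty)$ and
\[
a''(\lambda)=\tfrac12\lambda^{-2-d/2}\,\mathbf 1_{(1,s)}(\lambda)-\tfrac12s^{-2-d/2},\qquad0<\lambda<s .
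\]
Then $a''$ is continuous at $s$, and in the sense of distributions
\begin{equation}\label{a3}
a'''=\tfrac12\delta_1-\tfrac{d+4}4\lambda^{-3-d/2}\,\mathbf 1_{(1,s)} .
\end{equation}
It follows that
\[
f''=(d+4)a''+2\lambda a'''=\delta_1-\tfrac{d+4}2s^{-2-d/2}\,\mathbf 1_{(0,s)} .
\]
Since $f$ vanishes on $[s,\infty)$, this means that
\begin{equation}\label{f}
f(\lambda)=(1-\lambda)_+-\tfrac{d+4}4\,s^{-2-d/2}(s-\lambda)_+^2 .
\end{equation}

We insert \eqref{a3} into \eqref{trap} and substitute $\xi=1/x$, $\eta=1/y$, $\zeta=1/t$. Then
\[
\frac{(y-t)(t-x)}{y-x}=\frac{(\zeta-\eta)(\xi-\zeta)}{(\xi-\eta)\,\zeta^2},\qquad |dt|=\frac{|d\zeta|}{\zeta^2},
\]
and for $0<x<y$ we obtain
\[
(\xi-\eta)K(x,y)=I(\eta,\xi)-\tfrac12(\xi-1)_+(1-\eta)_+-\tfrac12(\xi-\eta)^2\big(\psi(\xi)-\psi(\eta)\big).
\]
The right side is non-negative by Lemma \ref{basic}. Now \eqref{crit} and \eqref{f} give
\[
S_1(1)\le\tfrac{d+4}4\,s^{-2-d/2}S_2(s).
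\]
By \eqref{Lratio} this is $R_1(1)\le R_2(s)$, and Theorem \ref{main} is proved.

\subsection*{Step 4: The remainder term}

By Theorem \ref{main}, and by \eqref{weidl} at the energy $s\La$,
\[
S_1(\La)\le L^{cl}_{1,d}\La^{1+\frac d2}\Big(\vol(\Om_{s\La})-\varepsilon_{\frac{d+3}2}\,\frac{L^{cl}_{2,d-1}}{L^{cl}_{2,d}}\,\frac{d_{s\La}(\Om)}{\sqrt{s\La}}\Big).
\]
Applying \eqref{Lratio} in the dimensions $d$ and $d-1$ we find
\[
\frac{L^{cl}_{1,d}\,L^{cl}_{2,d-1}}{L^{cl}_{2,d}}=\frac{d+4}{d+3}\,L^{cl}_{1,d-1},
\]
and \eqref{mainres} follows. It contains \eqref{ber} for $\sigma=1$. The case $\sigma>1$ is obtained as in \cite{AL} from
\[
S_\sigma(\La)=\sigma(\sigma-1)\int_0^\La(\La-\tau)^{\sigma-2}S_1(\tau)\,d\tau .
\]
This completes the proof of Theorem \ref{rem}.

\subsection*{General bounded fields}

It remains to prove Corollary \ref{cor}. The operator $(i\nabla+A)^2+b$ satisfies \eqref{hyp}, and its eigenvalues are $\lambda_k+b$. We apply \eqref{mainres} to it at the energy $\La'=\La+b$. With $n=1+d/2$, the right side of \eqref{mainres} equals
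\[
L^{cl}_{1,d}\,\La'^{\,n}\int_{\Om_{s\La'}}\Big(1-\frac{n\kappa_d}{l(x)\sqrt{\La'}}\Big)dx
\le L^{cl}_{1,d}\vol(\Om)\,\La'^{\,n}\Big(1-\frac{n\kappa_d}{w\sqrt{\La'}}\Big)_+ .
\]
Bernoulli's inequality $(1-nt)_+\le(1-t)_+^n$ now gives \eqref{cor1}.

To prove \eqref{cor2}, take $\La=\mu_N+\kappa_d\sqrt{\mu_N}/w-b$. If $\La\le0$, the right side of \eqref{cor2} is negative and there is nothing to show. Otherwise the bracket in \eqref{cor1} is at most $\mu_N$. Using $L^{cl}_{1,d}=\frac2{d+2}L^{cl}_{0,d}$ we get
\[
\sum_{k=1}^N\lambda_k\ge N\La-S_1(\La)\ge N\La-\frac2{d+2}\,N\mu_N ,
\]
which is \eqref{cor2}.

Finally, the bracket in \eqref{cor1} is at most $\La$ once $\kappa_d\sqrt\La\ge wb$. The diamagnetic inequality and the one-dimensional Poincar\'e inequality give $\lambda_1\ge\pi^2/w^2$, so $S_1(\La)=0$ for $\La\le\pi^2/w^2$. If $w^2b\le\pi\kappa_d$, these two ranges cover all $\La>0$.

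\end{document}
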